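# Essential and inessential loops in completions of Hamiltonian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be any closed symplectic manifold. We show that a Hamiltonian loop of non-zero spectral pseudo-norm remains essential in the $C^0$-closure of $\mathrm{Ham}(M)$, and in its spectral and Hofer completions. Neither the rationality of $M$ nor the $C^0$-continuity of the spectral norm is assumed. This applies to circle actions with one semifree extremum, and to all essential loops on Hirzebruch surfaces.

For the spectral and Hofer completions, some condition on the loop is necessary. We construct an essential Hamiltonian loop on a closed Kähler manifold of real dimension 12 which is contractible in the Hofer topology. Its homotopy class has Hofer length zero.

## 1. Introduction

Let $(M,\omega)$ be a closed connected symplectic manifold. Write $\overline{\mathrm{Ham}}(M)$ for the $C^0$-closure of $\mathrm{Ham}(M)$ in the homeomorphism group, and $\widehat{\mathrm{Ham}}(M)$ for its completion with respect to the spectral norm $\gamma$. We study the homomorphisms
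$$\iota_*:\pi_1(\mathrm{Ham}(M))\to\pi_1(\overline{\mathrm{Ham}}(M)),\qquad j_*:\pi_1(\mathrm{Ham}(M))\to\pi_1(\widehat{\mathrm{Ham}}(M)).$$

Humilière, Jannaud and Leclercq [HJL] approached them through the function
$$\Gamma(h)=\nu(\mathcal S(h))+\nu(\mathcal S(h)^{-1}),$$
where $\mathcal S$ is the Seidel morphism and $\nu$ is the quantum valuation. They proved that $\Gamma$ factors through $j_*$ when $M$ is rational. They deduced that, on such manifolds, $j_*$ does not kill a circle action whose two extremal fixed components are semifree.

Their argument reaches $\iota_*$ only when $\gamma$ is $C^0$-continuous. This is known for surfaces [Sey13], aspherical manifolds [BHS21], projective spaces [She22] and negatively monotone manifolds [Kaw22], and is open in general. Kawamoto [Kaw22] also has a partial continuity statement for rational manifolds. For related questions about $\pi_0$, see [Jan21, AMW25].

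### 1.1. Main results

Our first theorem removes both hypotheses.

**Theorem 1.1.** *For every closed symplectic manifold $M$, there are pseudo-norms $\overline\Gamma$ on $\pi_1(\overline{\mathrm{Ham}}(M))$ and $\widehat\Gamma$ on $\pi_1(\widehat{\mathrm{Ham}}(M))$ such that*
$$\overline\Gamma\circ\iota_*=\Gamma=\widehat\Gamma\circ j_* .$$
*In particular, $\iota_*(h)$ and $j_*(h)$ are both non-trivial if the fundamental class does not occur in the leading term of $\mathcal S(h)$.*

**Corollary 1.2.** *The classes $\iota_*(h)$ and $j_*(h)$ are non-trivial in each of the following cases.*

1. *$M$ is arbitrary, and $h$ is a non-trivial Hamiltonian circle action with at least one semifree extremal fixed component.*
2. *$M$ is monotone, and $\mathcal S(h)$ is not a scalar multiple of $[M]$.*

**Corollary 1.3.** *Both $\iota_*$ and $j_*$ are injective for all Hirzebruch surfaces, that is, for $S^2\times S^2$ and $\mathbb CP^2\#\overline{\mathbb CP}{}^2$ with arbitrary real area parameters.*

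Among these surfaces, [HJL] obtains the injectivity of $j_*$ for the monotone product and the rational blow-ups. Since $\gamma$ is bounded by Hofer's norm, our statements about $j_*$ also hold for the Hofer completion.

### 1.2. An essential loop which does not survive

These results suggest that $j_*$ might always be injective. This is false.

**Theorem 1.4.** *There is a closed Kähler manifold $M$ of real dimension 12 and a loop in $\mathrm{Ham}(M)$ with the following properties.*

1. *It is not contractible, even in the space of continuous maps $M\to M$.*
2. *It is smoothly homotopic to loops of arbitrarily small Hofer length.*
3. *It is contractible in $\mathrm{Ham}(M)$ for the Hofer topology.*

*Its class is therefore killed by $j_*$ but not by $\iota_*$.*

The manifold is the product of a 2-torus and a Gushel–Mukai fivefold. The theorem shows that Hofer's pseudo-norm on $\pi_1(\mathrm{Ham}(M))$, discussed in [Pol01, §7.3], can be degenerate for closed $M$. We know of no earlier example. We do not decide whether $\iota_*$ is always injective.

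### 1.3. The method

For an invertible even quantum class $a$ and a lift $\tilde\phi$ of $\phi\in\mathrm{Ham}(M)$, put
$$\gamma_a(\tilde\phi)=c(a,\tilde\phi)+c(a^{-1},\tilde\phi^{-1}),\qquad \gamma_e(\phi)=\inf_a\gamma_a(\tilde\phi).$$
Restricting the infimum to Seidel elements gives $\gamma$, so $\gamma_e\le\gamma$. Similar quantities appear in [KS21]. The weaker pseudo-norm $\gamma_e$ still detects $\Gamma$.

**Proposition 1.5.** *Let $\mathcal G$ be a metric space containing $\mathrm{Ham}(M)$ as a dense subset, in which smooth isotopies are continuous paths. Let $M'$ be a closed symplectic manifold. Let $F:\mathrm{Ham}(M)\to\mathrm{Ham}(M')$ preserve the identity and smooth isotopies, and be uniformly continuous from the metric of $\mathcal G$ to $\gamma_e$. Then $\pi_1(\mathcal G)$ carries a pseudo-norm whose value on each smooth loop $h$ is $\Gamma(F\circ h)$.*

We do not prove that $\gamma$ is $C^0$-continuous. The following estimate takes the place of that statement. Here $\theta_Y$ denotes the Hamiltonian lift of $\theta$ to a cover $Y$.

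**Proposition 1.6.** *For every closed $M$, there is a finite connected cover $Y\to M\times M$ such that $\gamma_e\big((\phi\times\phi^{-1})_Y\big)\to0$ as $\phi\in\mathrm{Ham}(M)$ tends to the identity in the $C^0$-topology.*

The use of $\phi\times\phi^{-1}$ to reduce to maps fixing an open set is due to Buhovsky, Humilière and Seyfaddini [BHS21]. Composing such a map with the flow of a Morse function is an idea of Seyfaddini [Sey13]. Their arguments control the action spectrum, whereas we determine the low-energy part of the Floer differential and of the product.

### 1.4. A correction concerning $S^2\times S^2$

Fact (F1) of [HJL] asserts that, on a non-monotone $S^2\times S^2$, the function $\Gamma$ vanishes on even powers of the generator $h$ of infinite order. In characteristic zero this is not correct: one has $\Gamma(h^2)=2$. The computation is in Section 5.3.

## 2. Preliminaries

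We use Floer theory over $\mathbb C$. For general closed manifolds it is defined by virtual techniques [FO99, Par16, FOOO19]. This section lists the standard properties that we need.

### 2.1. Quantum homology

Let $\Lambda$ be the field of series $\sum r_\kappa t^\kappa$, with $r_\kappa\in\mathbb C$ and only finitely many non-zero terms above any given exponent. Let $\nu$ denote the largest exponent, both on $\Lambda$ and on $H_*(M)\otimes\Lambda$. We set the degree variable equal to 1 and write $Q(M)=H_{\mathrm{even}}(M)\otimes\Lambda$. With the quantum product, this is a commutative algebra with unit $[M]$. By Gromov compactness, there is $\hbar>0$ such that
$$\nu(a*b-a\cap b)\le\nu(a)+\nu(b)-\hbar. \tag{1}$$
For $a\in Q(M)^\times$, put $\Gamma(a)=\nu(a)+\nu(a^{-1})$. This is a pseudo-norm on $Q(M)^\times$.

### 2.2. Floer homology

Fix a compatible almost complex structure $J$. Our signs are such that Floer's equation reads
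$$\partial_su=-J(\partial_tu-X_G)=-J\partial_tu-\nabla G,$$
with inputs at $s=-\infty$. For non-degenerate $G$, the $\mathbb Z/2$-graded complex $CF(G)$ has the contractible periodic orbits as a basis over $\Lambda$. We normalize the basis elements to have filtration level zero.

Floer operations count elements of compactified moduli spaces, with weight $t^{\mathcal A(\mathrm{output})-\mathcal A(\mathrm{inputs})}$. An empty space contributes zero. A space consisting of one regular solution of index zero, without breaking or bubbles, contributes $\pm1$.

* For the differential, the weight is $t^{-E}$, where $E$ is the energy. The homology is $H_*(M)\otimes\Lambda$.
* Counts split according to the homotopy class of the path $u(\cdot,t_0)$. One can therefore twist by a local system $\mathcal M$, and the homology becomes $H_*(M;\mathcal M)\otimes\Lambda$. One can likewise lift the complex to finite covers. See [OP16].
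* Continuation maps compose up to chain homotopy. The constant homotopy induces the identity plus terms of positive energy.
* The pair-of-pants product corresponds to the quantum product. We use the model made of two strips glued along a slit [AS10]. Its slices are two circles for $s<0$ and one circle for $s>0$. The output Hamiltonian is the concatenation of the inputs, and the weight is $t^{-E}$.

### 2.3. The Seidel morphism

The Seidel morphism $\mathcal S:\pi_1(\mathrm{Ham}(M))\to Q(M)^\times$ counts holomorphic sections of Hamiltonian fibrations over $S^2$ [Sei97, MT06]. It satisfies the product formula $\mathcal S(h\times h')=\mathcal S(h)\otimes\mathcal S(h')$; see [Lec09]. In general this is the product formula for Gromov–Witten invariants [HS24], applied to the fibrations of $h\times1$ and $1\times h'$.

The orbits of Hamiltonian loops are contractible. Hence, for a finite cover $Y\to X$, pulling back Hamiltonians defines a homomorphism $\theta\mapsto\theta_Y$. Spheres lift to covers, so $\mathcal S(h_Y)$ is the transfer of $\mathcal S(h)$, and has the same valuation. For a finite cover $Y$ of $M\times M$ we obtain
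$$\Gamma\big((h\times h^{-1})_Y\big)=2\,\Gamma(h). \tag{2}$$

### 2.4. Spectral invariants

The number $c(a,\tilde\phi)$ is the infimum of the levels of Floer cycles representing $a$, for a mean-normalized Hamiltonian generating $\tilde\phi$. It is invariant under conjugation and 1-Lipschitz for Hofer's metric. It satisfies [McD10, FOOO19]
$$c(a,\mathrm{id})=\nu(a),\qquad c(a*b,\tilde\phi\tilde\psi)\le c(a,\tilde\phi)+c(b,\tilde\psi),\qquad c(a,\tilde\phi h)=c(\mathcal S(h)*a,\tilde\phi).$$
Consequently,
$$\gamma_a(\mathrm{id})=\Gamma(a),\qquad \gamma_{a*b}(\tilde\phi\tilde\psi)\le\gamma_a(\tilde\phi)+\gamma_b(\tilde\psi),\qquad \gamma_a(\tilde\phi h)=\gamma_{\mathcal S(h)*a}(\tilde\phi). \tag{3}$$
Thus $\gamma_e(\phi)$ does not depend on the lift, and $\gamma_e$ is a conjugation-invariant pseudo-norm.

## 3. Proof of Proposition 1.5

In [HJL], rationality makes the set of values of $\Gamma$ discrete. We use instead that units of small $\Gamma$ generate a subgroup on which $\Gamma$ remains small.

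Let $Q=Q(M')$ and $\dim M'=2n$. Write $a_0\in\Lambda$ for the coefficient of the fundamental class in $a\in Q$.

**Lemma 3.1.** *There are subgroups $V_s\subset Q^\times$, increasing with $s\in(0,\hbar/2n)$, such that*
$$\{\Gamma<s\}\subset V_s\subset\{\Gamma\le2ns\}.$$
*Moreover, a unit $a$ satisfies $\Gamma(a)=0$ if and only if $\nu(a_0)=\nu(a)$.*

*Proof.* For $a=\sum a^{(j)}$ with $a^{(j)}\in H_{2n-2j}\otimes\Lambda$, put $\nu_s(a)=\max_j(\nu(a^{(j)})-js)$. Then $\nu_s\le\nu\le\nu_s+ns$. Codimensions add under $\cap$, so (1) and $2ns<\hbar$ give
$$\nu_s(a*b)\le\nu_s(a)+\nu_s(b).$$
By the geometric series, $V_s=\Lambda^\times\cdot\{1+y:\nu_s(y)<0\}$ is a subgroup, and $\Gamma\le2ns$ on it.

Suppose that $\Gamma(a)<\hbar$, and let $b=a^{-1}$. By (1), $\nu(1-a_0b_0)<0$, so $\nu(a_0)+\nu(b_0)=0$. Hence
$$\nu(a)-\nu(a_0)\le\Gamma(a).$$
On the other hand, $\nu(a)-\nu(a_0)<s$ implies $\nu_s(a/a_0-1)<0$, and so $a\in V_s$. These two facts prove the remaining assertions. ∎

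Fix $s$. Call $\phi,\psi\in\mathrm{Ham}(M')$ *close* if $\gamma_e(\psi\phi^{-1})<s/3$. Given lifts of two close elements, choose $a$ with $\gamma_a(\tilde\psi\tilde\phi^{-1})<s/3$, and set
$$\alpha(\tilde\phi,\tilde\psi)=[a]\in Q^\times/V_s .$$
By (3) and Lemma 3.1, this class does not depend on $a$. For the same reason,
$$\alpha(\tilde\phi_1,\tilde\phi_2)\,\alpha(\tilde\phi_2,\tilde\phi_3)=\alpha(\tilde\phi_1,\tilde\phi_3) \tag{4}$$
when the three elements are pairwise close. The product of $\alpha$ around a closed chain does not depend on the lifts. Indeed, changing one lift by a loop $k$ multiplies the two adjacent factors by $\mathcal S(k)$ and $\mathcal S(k)^{-1}$.

Choose $\eta>0$ such that $F$ sends pairs at distance less than $\eta$ to close pairs. Subdivide a based loop in $\mathcal G$ into arcs of diameter less than $\eta/3$. Approximate the vertices within $\eta/3$ by elements of $\mathrm{Ham}(M)$, apply $F$, and multiply $\alpha$ around the resulting chain.

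By (4), the result is unchanged by refining the subdivision or changing the approximations. Applying (4) to a fine triangulation of a homotopy shows that it is homotopy invariant. We obtain homomorphisms
$$\kappa_s:\pi_1(\mathcal G)\to Q^\times/V_s,$$
which are compatible as $s$ decreases.

Let $a_s$ represent $\kappa_s(g)$. Then $|\Gamma(a_s)-\Gamma(a_{s'})|\le2ns$ for $s'<s$. Therefore $g\mapsto\lim_{s\to0}\Gamma(a_s)$ is a well-defined pseudo-norm.

Finally, let $h$ be a smooth loop. Take a very fine subdivision, and lift the vertices along the path $F\circ h$, except for the last one, which is lifted to the identity. All factors but the last are trivial. By (3), the last is $[\mathcal S(F\circ h)]$. Hence the pseudo-norm of $h$ is $\Gamma(F\circ h)$. ∎

## 4. Proof of Proposition 1.6

Most of the work lies in the following statement.

**Proposition 4.1.** *Every closed connected symplectic manifold $X$ has a finite connected cover $Y$ and a finite subset $K\subset X$ with the following property. Suppose that $\theta_k\in\mathrm{Ham}(X)$ tends to the identity in $C^0$, and that all $\theta_k$ equal the identity on one neighborhood $U$ of $K$. Then $\gamma_e((\theta_k)_Y)\to0$.*

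### 4.1. The choice of $Y$ and $K$

For a rank one local system $\mathcal M$ on $X$, let $b(\mathcal M)$ be the total dimension of $H_*(X;\mathcal M)$. The set
$$\Sigma=\{\mathcal M: b(\mathcal M)\ge b(1)\}\subset\mathrm{Hom}(\pi_1X,\mathbb C^\times)$$
is Zariski closed, since it is defined by minors of twisted boundary matrices.

The trivial system is an isolated point of $\Sigma$. Indeed, near $1$ no twisted Betti number exceeds its value at $1$, and $H_0(X;\mathcal M)=0$ for $\mathcal M\ne1$. There are only finitely many isolated points. Let $Y$ be a finite connected cover which trivializes all those of finite order.

Fix a smooth triangulation of $X$. We use the associated handle decomposition, which has one handle for each simplex, and realize it by a Morse function $f$ of mean zero and a gradient-like vector field; see [RS72, Hir62, Mil65]. It has the following classical properties.

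* Each simplex $\sigma$ contains one critical point $x_\sigma$ in its interior, of index $\dim\sigma$. There are no other critical points.
* Each subcomplex $L$ has a smooth regular neighborhood $A_L$, obtained by rounding the union of its handles. It contains exactly the critical points $x_\sigma$ with $\sigma\in L$, and the vector field points outward along its boundary. The neighborhood $A_{\bar\sigma}$ of a closed simplex is a ball.
* Let $\tau$ be a facet of $\sigma$, and put $L=\bar\sigma$ and $L'=L\setminus\{\sigma,\tau\}$. Since $L$ collapses to $L'$, we may take $A_{L'}\subset\operatorname{int}A_L$, with a product cobordism between the boundaries.

Choose $J$ so that the vector field equals $\nabla f$ outside small neighborhoods of the critical points. This is possible because it spans a symplectic plane together with $X_f$.

For each pair $(\sigma,\tau)$ as above, choose a Morse function $f_{\sigma\tau}$ having $A_{L'}$ and $A_L$ as regular sublevel sets, with no critical point in $A_L\setminus A_{L'}$. Let $K$ be the set of all critical points of $f$ and of the $f_{\sigma\tau}$.

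Call a pair of smooth functions $(g,\chi)$ *admissible* if
$$0\le\chi\le1,\qquad d\chi(\nabla g)\ge0,\qquad dg\ne0\ \text{ on }\operatorname{supp}d\chi .$$
Let $\chi_L$ vanish on $A_L$ and increase to 1 across a thin exterior collar. Then $(f,\chi_L)$ is admissible. For $L$ and $L'$ as in the third property, so are $(g,\chi_L)$ and $(g,\chi_{L'})$, for every convex combination $g$ of $f$ and $f_{\sigma\tau}$.

We need one more pair, on $Y$. Fix a local maximum $x_*$ of the lift of $f$. Let $\chi_*$ be supported in a small ball around $x_*$, equal to 1 near $x_*$, and a non-decreasing function of $f$ on that ball. Then $(f,\chi_*)$ is admissible.

### 4.2. An estimate for Floer solutions

Let $\theta\in\mathrm{Ham}(X)$ be the identity on $U$, and suppose that $d_{C^0}(\theta,\mathrm{id})\le\lambda^2$, with $\lambda>0$ small. In this subsection, the constants and the required smallness of $\lambda$ depend only on $U$ and the fixed choices. They do not depend on $\theta$.

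Let $H^\pm$ be normalized Hamiltonians generating mutually inverse lifts $\tilde\theta^{\pm1}$, and vanishing for $t$ near $0$ and $1$. Choose $\delta\in(0,1/4)$ so small that
$$\sqrt\delta\cdot\operatorname{Lip}\big((\phi^t_{H^\pm})^{-1}\big)\le\lambda\quad\text{for all }t. \tag{5}$$
Fix a function $\rho\ge0$ of integral 1, supported in $(1/4,1/2)$. For a function $g$ on $X$, define
$$G^{\pm,g}_t=\begin{cases}\delta^{-1}H^\pm_{t/\delta},&0\le t\le\delta,\\ \lambda\rho(t)g,&\delta\le t\le1.\end{cases}$$

Put $N=\frac12\dim X+1$. For a word $w$ of length $m\le2N$ in the letters $\pm$, let $G^{w,g}$ be the corresponding concatenation, defined on $\mathbb R/m\mathbb Z$. Let $I=\bigcup_j[j+\delta,j+1]$ be the *slow part* of this circle.

**Lemma 4.2.** *Let $g$ be $f$ or some $f_{\sigma\tau}$. The periodic orbits of $G^{w,g}$ correspond to the critical points of $g$, and are constant on $I$. They are non-degenerate and contractible. Their parity is that of the Morse index.*

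*Proof.* Near the critical points, the return map equals $\phi_g^{m\lambda}$. Elsewhere it is within $O(\lambda^2)$ of $\phi_g^{m\lambda}$, which moves points by at least a fixed multiple of $\lambda$. This proves everything except contractibility.

Close up the trajectory of each point of $X$ by a short geodesic. This gives a continuous family of loops, so all periodic orbits are freely homotopic. One of them is contractible, because Floer homology is non-zero. ∎

It follows that $\theta_Y$ is also $\lambda^2$-close to the identity. The next lemma therefore applies on $Y$ as well as on $X$.

**Lemma 4.3.** *Let $u$ be a finite energy solution, either on the cylinder for $G^{w,g_s}$, or on the pair of pants for $G^{w_1,f}$ and $G^{w_2,f}$, where $w=w_1w_2$ and $g_s=f$. Suppose that each $(g_s,\chi)$ is one of the admissible pairs above. Put*
$$\mu(s)=\int_I\chi(u(s,t))\,dt .$$
*Then $\mu(s_2)\le\mu(s_1)+C\,E(u)$ whenever $s_1\le s_2$.*

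*Proof.* The function $\mu$ is continuous, also across the singular slice of the pair of pants. It therefore suffices to treat one circle $y=u(s,\cdot)$ of a regular slice. We show that its contribution to $\mu'(s)$ is at most $Ce$, where $e=\int|\dot y-X_G|^2dt$.

On a fast interval $[j,j+\delta]$, the curve $t\mapsto(\phi_{H^\pm}^{(t-j)/\delta})^{-1}y(t)$ has length at most $\lambda\sqrt e$, by (5) and Cauchy–Schwarz. Thus
$$d(y(j),y(j+\delta))\le\lambda^2+\lambda\sqrt e .$$
Replacing the fast arcs by minimizing geodesics gives a loop of length at most $C(\lambda+\sqrt e)$. The integral of a 1-form $\beta$ over a loop of length $l$ is at most $C\|\beta\|_{C^1}l^2$ in absolute value. Hence
$$\Big|\int_Iy^*\beta\Big|\le C\|\beta\|_{C^1}(\lambda^2+e). \tag{6}$$
By Floer's equation and admissibility, the contribution of $y$ to $\mu'(s)$ is
$$-\int_Iy^*(d\chi\circ J)-\lambda\int_I\rho\,d\chi(\nabla g_s)\,dt\ \le\ C(\lambda^2+e).$$

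This contribution is zero if $y(I)$ misses $\operatorname{supp}d\chi$. It remains to prove that $\lambda^2\le Ce$ otherwise, and we may assume $e\le\lambda^2$. Then $y(I)$ has diameter $O(\lambda)$, so $|X_{g_s}|\ge c>0$ along it. Applying (6) to $\beta=\langle X_{g_s},\cdot\,\rangle$ gives
$$c^2\lambda-C\sqrt e\le\int_Iy^*\beta\le C\lambda^2 .$$
For small $\lambda$, this yields $\lambda\le C\sqrt e$. ∎

Each function $\chi$ takes only the values $0$ and $1$ at the relevant critical points. Hence there is a constant $E_0>0$ such that solutions of energy at most $E_0$ have the following properties.

* **(T1)** A cylinder as in Lemma 4.3, with $\chi=\chi_L$, whose input lies in $A_L$ has its output in $A_L$.
* **(T2)** For such a cylinder, the path $u(\cdot,3/4)$ stays in $\{\chi_L<1\}$.
* **(T3)** A cylinder or pair of pants in $Y$, with $g_s=f$ and output $x_*$, has all its inputs equal to $x_*$.

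For (T2), note that $\mu\le CE_0$ and that $u$ is $J$-holomorphic on $\mathbb R\times[1/2,1]$. The mean value inequality gives $|du|\le C\sqrt{E_0}$ on $\mathbb R\times[5/8,7/8]$. So $\chi_L(u(s,3/4))<1$ if $E_0$ is small.

These properties also hold for broken solutions with bubbles: apply them to each principal component.

### 4.3. The reduced Floer complex

Suppose that Proposition 4.1 fails. After passing to a subsequence, $\gamma_e((\theta_k)_Y)$ is bounded below by a positive constant. Choose positive numbers $\lambda_k\to0$ with $d_{C^0}(\theta_k,\mathrm{id})\le\lambda_k^2$, and carry out the construction above for each $k$.

We want to discard all terms whose energy is much larger than $\lambda_k$. Fix a non-principal ultrafilter $\mathcal U$ on $\mathbb N$. Let ${}^*\Lambda$ be the field of sequences in $\Lambda$, modulo equality for $\mathcal U$-almost all $k$. For $z=(z_k)$, put
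$$\ell(z)=\lim_{\mathcal U}\nu(z_k)/\lambda_k\in[-\infty,+\infty].$$
Then $\mathcal O=\{\ell<+\infty\}$ is a valuation ring of ${}^*\Lambda$, with maximal ideal $\mathfrak m=\{\ell=-\infty\}$. Its residue field $\mathbb K$ contains $\mathbb C$. From now on, bounds $O(\lambda_k)$ are understood to hold for $\mathcal U$-almost all $k$.

The complexes $CF(G_k^{w,g})$ have a common basis. They therefore define one free complex $C^{w,g}$ over $\mathcal O$, with reduction $\bar C^{w,g}$ over $\mathbb K$. The products are also defined over $\mathcal O$. So are the continuation maps between $f$ and $f_{\sigma\tau}$ and their chain homotopies, since their weights are $t^{-E+O(\lambda_k)}$.

In all these operations, solutions of energy greater than $E_0$ contribute only to $\mathfrak m$. The reduced operations therefore obey (T1)–(T3).

A matrix over a valuation ring can be diagonalized by row and column operations. This gives the following.

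**Lemma 4.4.** *Let $C$ be a free complex of finite rank over $\mathcal O$. Then $\dim H(\bar C)\ge\dim H(C\otimes{}^*\Lambda)$. If equality holds, then:*

* *every cycle of $\bar C$ lifts to a cycle of $C$;*
* *every element of $C$ which is a boundary over ${}^*\Lambda$ reduces to a boundary in $\bar C$.*

By (T1) and parity, the differential of $\bar C^{w,f}$ sends $x_\sigma$ to a combination of generators $x_\tau$ with $\tau$ a proper face of $\sigma$. Let $\partial_1$ be the part which lowers the dimension by exactly one. Then $\partial_1^2=0$.

**Lemma 4.5.** *The complex $(\bar C^{w,f},\partial_1)$ is the simplicial chain complex of $X$ with coefficients in a rank one local system $\mathcal L$ over $\mathbb K$. This local system is trivial on $Y$.*

*Proof.* Let $\tau$ be a facet of $\sigma$, and let $n(\sigma,\tau)$ be the corresponding entry of $\partial_1$. We first show that it is non-zero.

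Take $L=\bar\sigma$ and $L'=L\setminus\{\sigma,\tau\}$. Continue from $f$ to $f_{\sigma\tau}$ and back. The composite is chain homotopic to the map $\Phi_0$ induced by the constant homotopy, and we use only convex combinations of $f$ and $f_{\sigma\tau}$ throughout.

By (T1), all these maps and the chain homotopy preserve the spans of the generators in $A_L$ and in $A_{L'}$. They therefore act on the quotients of these two subcomplexes. For $f_{\sigma\tau}$ the quotient is zero. For $f$ it has basis $x_\sigma,x_\tau$, and $\Phi_0$ is thus null-homotopic on it.

By parity, $\Phi_0$ is diagonal in this basis. Its diagonal entries are reductions of elements of valuation zero, so they are non-zero. The quotient is therefore acyclic, which means that $n(\sigma,\tau)\neq0$.

Divide each $n(\sigma,\tau)$ by the incidence number $[\sigma:\tau]=\pm1$. The equation $\partial_1^2=0$ says that the products of these ratios along the two routes from a simplex to a face of codimension two agree. The ratios thus define a functor from the face poset to the group $\mathbb K^\times$. This is the local system $\mathcal L$.

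Now twist the Floer complexes by a fixed rank one system $\mathcal M$ over $\mathbb C$. By (T2), the trajectories from $x_\sigma$ which survive the reduction have their paths in a ball around $\bar\sigma$. So the twisted $\partial_1$ is the simplicial differential with coefficients in $\mathcal L\otimes\mathcal M$. Lemma 4.4 and the filtration by dimension give
$$b(\mathcal M)\le\dim H(\bar C^{w,f};\mathcal M)\le b(\mathcal L\otimes\mathcal M).$$

View $\Sigma$ as an algebraic set over an algebraic closure of $\mathbb K$. Its complex points are Zariski dense, so the inequality gives $\mathcal L\cdot\Sigma\subset\Sigma$. The descending chain of closed sets $\mathcal L^j\cdot\Sigma$ stabilizes, and hence $\mathcal L\cdot\Sigma=\Sigma$.

Since $1$ is isolated in $\Sigma$, so is every power of $\mathcal L$. Thus $\mathcal L$ has finite order. In particular it is defined over $\mathbb C$, and it is one of the systems trivialized by $Y$. ∎

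Let $C^w_Y$ be the complex of the lifted Hamiltonians on $Y$, with $g=f$. By (T2) and Lemma 4.5, its reduction is filtered by dimension, and its $\partial_1$ is the ordinary simplicial differential of $Y$ after rescaling the basis.

Lemma 4.4 gives $\dim H(\bar C^w_Y)\ge\dim H_*(Y;\mathbb C)$. So the spectral sequence of the filtration has no differentials after $\partial_1$, and equality holds in Lemma 4.4. In particular, the fundamental cycle extends to a cycle of $\bar C^w_Y$, which lifts to $C^w_Y$.

Let $r:C^w_Y\to\mathbb K$ be the reduced coefficient of $x_*$. A top-dimensional simplex occurs in the fundamental cycle, and in no boundary of $\bar C^w_Y$. We conclude:

* **(R1)** There is an even cycle $z\in C^w_Y$ with $r(z)\ne0$.
* **(R2)** The map $r$ vanishes on elements of $C^w_Y$ which are boundaries over ${}^*\Lambda$.

### 4.4. The product

**Lemma 4.6.** *Let $z_i\in C_Y^{w_i}$, where $w_1w_2$ has length at most $2N$. If $r(z_1)$ and $r(z_2)$ are non-zero, then so is $r(z_1*z_2)$.*

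*Proof.* By (T3), only the inputs $(x_*,x_*)$ contribute to $r(z_1*z_2)$. It suffices to show that, for each $k$, the coefficient of $x_*$ in $x_**x_*$ has valuation zero.

Solutions of energy zero satisfy $\partial_su=0$. There is exactly one with these asymptotics, and it has no breaking or bubbles. Its index is zero, because the three orbits are maxima of small Morse functions in the trivializations given by the linearized flows of $H^\pm$.

The linearized operator is $\xi\mapsto(D\xi)^{0,1}$, where $D$ is the flat symplectic connection defined by the linearized Hamiltonian flow. For a decaying element $\xi$ of the kernel, $\int|D\xi|^2$ is a multiple of $\int d\big(\omega(\xi,D\xi)\big)=0$. So $\xi$ is parallel, and hence zero. The solution is therefore regular. The coefficient is $\pm1$ plus terms with negative exponents. ∎

*Proof of Proposition 4.1.* We work on $Y$, and omit the subscript from the lifted maps. Choose $z^\pm\in C^\pm_Y$ as in (R1). They represent classes $a_k^\pm\in Q(Y)$. By Hofer continuity,
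$$c(a_k^\pm,\tilde\theta_k^{\pm1})\le O(\lambda_k).$$
Thus $d_k=a_k^+*a_k^-$ satisfies $\nu(d_k)\le O(\lambda_k)$. It defines an element $d$ of the algebra $H_{\mathrm{even}}(Y)\otimes\mathcal O$. By (1), the reduction of this algebra is the classical intersection ring $H_{\mathrm{even}}(Y;\mathbb K)$.

We claim that $\bar d^{\,N}\ne0$. Let $w=(+-)^N$, and let $z\in C^w_Y$ be the corresponding iterated product of $z^+$ and $z^-$. It represents $(d_k^N)$, and $r(z)\ne0$ by Lemma 4.6. Hofer continuity gives
$$c(d_k^N,G_k^{w,f})\le\nu(d_k^N)+2N\lambda_k\max|f| .$$
If $\bar d^{\,N}$ were zero, then $z$ would be homologous over ${}^*\Lambda$ to a cycle with coefficients in $\mathfrak m$. This contradicts (R2), and proves the claim.

Since $N>\frac12\dim Y$, the fundamental class must occur in $\bar d$. So $\bar d$ is invertible. Multiplication by $d$ then has a determinant which is a unit of $\mathcal O$. It follows that, for almost all $k$, the class $d_k$ is invertible and $\nu(d_k^{-1})\le O(\lambda_k)$.

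Hence $a_k^+$ is invertible, with inverse $a_k^-*d_k^{-1}$. We get
$$\gamma_e(\theta_k)\le c(a_k^+,\tilde\theta_k)+c(a_k^-,\tilde\theta_k^{-1})+\nu(d_k^{-1})\le O(\lambda_k).$$
This contradicts the positive lower bound. ∎

### 4.5. End of the proof

Apply Proposition 4.1 to $X=M\times M$. We now follow [BHS21]. Let $\varsigma$ be the map exchanging the factors. Choose $\zeta\in\mathrm{Ham}(X)$ which agrees with $\varsigma$ near the finite set $K$. Put $\hat\phi=\phi\times\mathrm{id}$ and
$$\Phi=\phi\times\phi^{-1}=\hat\phi\,\varsigma^{-1}\hat\phi^{-1}\varsigma,\qquad \Psi=\hat\phi\,\zeta^{-1}\hat\phi^{-1}\zeta .$$
As $\phi\to\mathrm{id}$ in $C^0$, both maps tend to the identity, and they eventually agree on a fixed neighborhood of $K$. Hence $\gamma_e((\Psi^{-1}\Phi)_Y)\to0$.

Let $H$ generate $\zeta^{-1}$. Then $H\circ\hat\phi^{-1}$ generates $\hat\phi\zeta^{-1}\hat\phi^{-1}$. The Hofer norms of $\Psi$ and $\Psi_Y$ are therefore at most $\int_0^1\operatorname{osc}(H_t\circ\hat\phi^{-1}-H_t)\,dt$, which tends to zero. So $\gamma_e(\Phi_Y)\to0$, and Proposition 1.6 is proved. ∎

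## 5. Computations

### 5.1. Proof of Theorem 1.1

To obtain $\widehat\Gamma$, apply Proposition 1.5 to $\mathcal G=\widehat{\mathrm{Ham}}(M)$ and $F=\mathrm{id}$, using $\gamma_e\le\gamma$.

To obtain $\overline\Gamma$, give $\mathcal G=\overline{\mathrm{Ham}}(M)$ the right-invariant metric $\max_xd(\phi(x),\psi(x))$. Put $F(\phi)=(\phi\times\phi^{-1})_Y$. The element $F(\psi)F(\phi)^{-1}$ is conjugate to $F(\psi\phi^{-1})$, so $F$ is uniformly continuous by Proposition 1.6. By (2), half of the pseudo-norm given by Proposition 1.5 has the required property.

The last assertion of the theorem follows from the criterion in Lemma 3.1. ∎

### 5.2. Proof of Corollary 1.2

In the first case, after inverting the action if necessary, the maximal fixed component $F_{\max}$ is semifree. McDuff and Tolman [MT06, Theorem 1.10] proved that
$$\mathcal S(h)=[F_{\max}]\,t^{\max H}+\text{terms of smaller valuation},$$
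where $H$ is the normalized moment map. Since $\dim F_{\max}<\dim M$, Theorem 1.1 applies.

In the second case, let $\omega=\tau c_1$ on $\pi_2(M)$, with $\tau>0$. For degree reasons, $\mathcal S(h)=\sum_jb_j\,t^{\kappa+j\tau}$ for some $\kappa\in\mathbb R$, where $b_j\in H_*(M;\mathbb C)$ has codimension $2j$. Some $b_j$ with $j>0$ is non-zero, so $[M]$ does not occur in the leading term. ∎

### 5.3. Proof of Corollary 1.3

We use the descriptions of $\pi_1(\mathrm{Ham})$, of quantum homology and of the Seidel elements from [AM00, AL17], in the conventions of [HJL, §4.3]. We must show that $\nu(a_0)<\nu(a)$ for the Seidel element $a$ of each non-trivial class. Scalar factors do not matter, and we may replace a class by its inverse.

**Even Hirzebruch surfaces.** Let the two spheres have areas $1$ and $\mu\ge1$. The homology has basis $1,u,v,uv$, with $u^2=t^{-1}$ and $v^2=t^{-\mu}$. The fundamental group is generated by two rotations of order two and, when $\mu>1$, a further loop $h$. Their Seidel elements are scalar multiples of $u$, $v$ and $u+v$.

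Put $y=t\,uv$, so that $\nu(y)=1$, $y^2=t^{1-\mu}$ and $u+v=u(1+y)$. For $\mu>1$ and $p\ge1$ we have
$$(1+y)^p=A+By,\qquad \nu(A)=\nu(B)=0 .$$
For $p=0$, take $A=1$ and $B=0$. Up to scalars and inversion, the Seidel element of a non-trivial class is $a=g(A+By)$, where $g\in\{1,u,v,y\}$ and $(g,p)\ne(1,0)$.

* If $g=u$ or $g=v$, then $a_0=0$.
* If $g=1$, then $\nu(a_0)=0<1=\nu(a)$.
* If $g=y$, then $\nu(a_0)\le1-\mu<1=\nu(a)$.

In particular, $(u+v)^2=t^{-1}+t^{-\mu}+2uv$ has valuation $0$. Its inverse $(u-v)^2/(t^{-1}-t^{-\mu})^2$ has valuation $2$. So $\Gamma(h^2)=2$. The term $2uv$ accounts for the discrepancy noted in Section 1.4.

**Odd Hirzebruch surfaces.** Here the positivity of $\Gamma$ is known [McD02, HJL], and we include a short proof. The fundamental group is infinite cyclic, and the Seidel element of a generator is a multiple of $u^{-1}$. In a basis $1,u_0,u_1,u$ of the homology, multiplication by $u^{-1}$ is given by
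$$1\mapsto t^{\mu+1}u_0,\qquad u_0\mapsto u_1,\qquad u_1\mapsto t^\mu u+1,\qquad u\mapsto1,$$
where $\mu>0$.

For $p\geq1$, the class $a=u^{-p}$ is thus a sum, without cancellation, over walks of length $p$ starting at $1$. A walk contributing to $a_0$ consists of 3-cycles of exponent $\mu+1$ and 4-cycles of exponent $2\mu+1$.

If the walk contains a 3-cycle, put that cycle last and redirect its final step to $u$. This raises the exponent by $\mu$. Otherwise, replace the last 4-cycle by a 3-cycle followed by the step to $u_0$. This raises the exponent by 1. Hence $\nu(a_0)<\nu(a)$. ∎

## 6. Proof of Theorem 1.4

We first construct a homotopically essential 2-sphere of Hamiltonian diffeomorphisms supported in a Liouville domain. It is the monodromy of an algebraic family, in the spirit of Kronheimer's examples [Kro97]. We then turn it into a loop and shrink it by the Liouville flow, as in [Pol01, §7.3].

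### 6.1. A family supported in a Liouville domain

Let $V=\mathrm{Gr}(2,5)\subset\mathbb CP^9$. Let $\mathcal E$ be the dual of the tautological bundle, and put $H=c_1(\mathcal E)$. Then $\dim_{\mathbb C}V=6$ and $c_1(V)=5H$.

A 2-form on $\mathbb C^5$ defines a hyperplane section of $V$, which is singular exactly at the planes contained in the kernel of the form. Take $\alpha=e_{12}+e_{34}$ and $\beta=e_{23}+e_{45}$, where $e_{ij}=e_i^*\wedge e_j^*$. Since
$$(b_1\alpha+b_2\beta)^2=2(b_1^2e_{1234}+b_1b_2e_{1245}+b_2^2e_{2345}),$$
every non-zero member of this pencil has rank four. Hence $Z_b=\{b_1\alpha+b_2\beta=0\}$ is smooth for all $b\in S^3\subset\mathbb C^2$, and so is the base locus $D=\{\alpha=\beta=0\}$.

Put $Z=Z_{(1,0)}$ and
$$P=\{(b,z):z\in Z_b\},\qquad \pi:P\to V,\quad\pi(b,z)=z .$$
With the Fubini–Study form on the fibers, $P\to S^3$ is a symplectic bundle.

Over $V\setminus D$, the map $\pi$ is a circle bundle of Euler class $\pm H$, pulled back from the Hopf bundle by $[\alpha:\beta]$. Since $D$ has real codimension four, the total space $P\setminus(S^3\times D)$ is simply connected. Fix a point $z_0\in V\setminus Z$, and a singular disc $\Delta\subset P\setminus(S^3\times D)$ bounding the circle $C=\pi^{-1}(z_0)$.

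The normal bundle of $D$ in $V$ is $\mathcal O(1)^{\oplus2}$. Its normal bundle in $Z_b$ is the copy of $\mathcal O(1)$ spanned by $(-b_2,b_1)$. The parametric symplectic neighborhood theorem therefore gives a fiberwise symplectic embedding $S^3\times N_D\subset P$, where $N_D$ is a tubular neighborhood of $D$ in $Z$. We take $N_D$ so small that:

* $S^3\times N_D$ is disjoint from $\Delta$;
* on $S^3\times N_D$, the map $\pi$ is homotopic within $V\setminus\{z_0\}$ to the projection onto $N_D$.

By the Lefschetz theorem, $H^1(Z,D)=H^2(Z,D)=0$. The relative Moser argument then shows, after shrinking $N_D$, that $P$ is obtained by clutching with a smooth map
$$\psi:S^2\to\mathrm{Symp}(Z)$$
whose values are the identity on $N_D$. We may assume that $\psi=\mathrm{id}$ near a base point. Paths in this family are generated by Hamiltonians vanishing on $N_D$.

The affine variety $Z\setminus D$ is exhausted by Liouville domains. Choose one, $W$, whose interior contains $Z\setminus N_D$.

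We now change the compactification of $W$. Let $p:Z'\to Z$ be the double cover branched along a smooth quadric section $\{\beta^2=\varepsilon q\}$. For small $\varepsilon$, the branch locus avoids $W$ and the cover is trivial over $W$.

There is a Kähler form on $Z'$ which equals $p^*\omega$ over $W$. To obtain it, add to $p^*\omega$ a small multiple of $dd^c(\chi|\xi|^2)$, where the section $\xi$ defines the ramification divisor and $\chi$ is a cut-off function near that divisor.

Identify $W$ with **one** of its two preimages. Extending by the identity gives a family $\psi'$ of Hamiltonian diffeomorphisms of $Z'$.

We have $c_1(Z)=4H$, so $c_1(Z')=3p^*H$. The branch and ramification divisors are isomorphic and ample. By the Lefschetz theorem, $Z'$ is simply connected and $p$ is an isomorphism on $\pi_2$.

### 6.2. The family is essential

**Proposition 6.1.** *The map $\psi':S^2\to\mathrm{Map}(Z',Z')$ is not null-homotopic.*

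Let $P'\to S^3$ be the bundle with fiber $Z'$ and clutching map $\psi'$. The bundles $P$ and $P'$ share a subbundle $P_W$ with fiber $W$, and are trivial outside it.

Deform $\pi$ inside $S^3\times N_D$, avoiding $z_0$, so that it becomes the projection to $Z$ on $S^3\times\overline{Z\setminus W}$. Restrict the new map to $P_W$, and extend it to $P'$ using $p$. This gives a map $\pi':P'\to V$ with the following properties: it agrees with $\pi$ near $\Delta$, it satisfies $\pi'^{-1}(z_0)=C$, and it is homotopic to $p$ on a fiber.

If $\psi'$ were null-homotopic, then $P'$ would be fiber homotopy equivalent to $S^3\times Z'$. The next two lemmas exclude this, and so prove the proposition.

**Lemma 6.2.** *Every section of $\pi'^*\mathcal E^{\oplus3}$ over $P'$ has a zero.*

*Proof.* The virtual bundle $TP'-\pi'^*\mathcal E^{\oplus3}$ has real rank $13-12=1$. It is spin, because $c_1(Z')=3p^*H$ and $H^2(P';\mathbb Z/2)$ injects into the cohomology of the fiber. The zero set of a transverse section therefore defines a class in $\Omega_1^{\mathrm{spin}}=\mathbb Z/2$, which does not depend on the section.

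Three linear forms on $\mathbb C^5$ cutting out the plane $z_0$ give a section of $\mathcal E^{\oplus3}$ with a single transverse zero, at $z_0$. Its pull-back vanishes exactly along $C$. Since $C$ bounds $\Delta$, we may compute the spin structure of $C$ inside $P\setminus(S^3\times D)$.

There the virtual bundle is $\mathbb R\oplus\pi^*(TV-\mathcal E^{\oplus3})$, where $\mathbb R$ is the direction of the circle action. The bundle $TV-\mathcal E^{\oplus3}$ has first Chern class $2H$, so it is already spin on $V$. We may use the pulled-back spin structure, which is constant along $C$. Thus $C$ carries the spin structure of its invariant framing. This is the non-zero element of $\Omega_1^{\mathrm{spin}}$. ∎

**Lemma 6.3.** *Let $\mathcal F$ be a complex vector bundle on $S^3\times Z'$ which restricts to $p^*\mathcal E$ on a fiber. Then $\mathcal F^{\oplus3}$ has a nowhere vanishing section.*

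*Proof.* Three generic linear forms on $\mathbb C^5$ give sections $l_1,l_2,l_3$ of $p^*\mathcal E$ with no common zero. Let $R_i\subset Z'$ be the common zero set of the two sections other than $l_i$.

In $V$, two such forms vanish on a projective plane, which meets $Z$ in a line. So $R_i$ is a double cover of a line, branched at two points. It is a sphere, and its class in $\pi_2(Z')\cong\pi_2(Z)$ is divisible by two. Its inclusion is therefore homotopic to $g\circ\delta_2$, for some $g:S^2\to Z'$ and a based map $\delta_2:S^2\to S^2$ of degree two.

Choose disjoint balls $B_1,B_2,B_3\subset S^3$. Identify the $i$-th copy of $\mathcal F$ with the pull-back of $p^*\mathcal E$ outside $\operatorname{int}B_i\times Z'$. We claim that $l_i$ extends from $\partial B_i\times R_i$ to a nowhere vanishing section over $B_i\times R_i$.

The sphere bundle of $\mathcal F$ has fiber $S^3$. Over $S^2$, nowhere vanishing sections therefore exist and are unique up to homotopy. So it suffices to solve the extension problem for $g\circ\delta_2$, with any one such section.

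Start with a nowhere vanishing section of $g^*p^*\mathcal E$. The pair $(B_i\times S^2,\partial B_i\times S^2)$ has one relative cell of dimension 3 and one of dimension 5. The section extends over the 3-cell, and the obstruction on the 5-cell lies in $\pi_4(S^3)=\mathbb Z/2$. Pulling back by $\delta_2$ doubles this obstruction, and hence kills it. This proves the claim.

Extend the section obtained in this way arbitrarily over $B_i\times Z'$, keeping it equal to $l_i$ elsewhere. Over $B_i$, the other two sections vanish simultaneously only on $B_i\times R_i$, where the $i$-th does not vanish. Outside the balls, the three sections are $l_1,l_2,l_3$. So they have no common zero. ∎

### 6.3. The loop

Compose $\psi'$ with a collapse map $T^2\to S^2$ of degree one. This gives a smooth family $\psi'_{t,\vartheta}$ which equals the identity when $t$ or $\vartheta$ is near $0$. Let $F_{t,\vartheta}$ be the Hamiltonian, supported in $\operatorname{int}W$, which generates the loop $t\mapsto\psi'_{t,\vartheta}$.

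Let $M=T^2\times Z'$, with coordinates $(\vartheta,r)$ on the torus. Let $\Theta_t$ be the flow of the Hamiltonian $(\vartheta,r,z)\mapsto F_{t,\vartheta}(z)$. It has the form
$$\Theta_t(\vartheta,r,z)=\big(\vartheta,\ r+k_t(\vartheta,z),\ \psi'_{t,\vartheta}(z)\big).$$
Since $\Theta_1$ is symplectic and $\psi'_{1,\vartheta}=\mathrm{id}$, the function $k_1$ does not depend on $z$. It vanishes for $z\notin W$, so it is zero. Thus $\Theta$ is a Hamiltonian loop.

Suppose that $\Theta$ is contractible in $\mathrm{Map}(M,M)$. Restrict a contraction to $r=0$ and project it to $Z'$. This shows that the map $(t,\vartheta)\mapsto\psi'_{t,\vartheta}$ is null-homotopic in the identity component $\mathcal H$ of $\mathrm{Map}(Z',Z')$.

But $\mathcal H$ has the homotopy type of a loop space, and the top cell of $T^2$ splits off after one suspension. So $\pi_2(\mathcal H)\to[T^2,\mathcal H]$ is injective. This contradicts Proposition 6.1, and proves (1).

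For $\tau\ge0$, let $\Xi_\tau:W\to W$ be the backward Liouville flow, so that $\Xi_\tau^*\omega=e^{-\tau}\omega$. Extend $\Xi_\tau\psi'_{t,\vartheta}\Xi_\tau^{-1}$ by the identity. These loops are generated by the Hamiltonians $e^{-\tau}F_{t,\vartheta}\circ\Xi_\tau^{-1}$.

The same construction now gives a smooth family of Hamiltonian loops $\Theta^\tau$ in $M$, with $\Theta^0=\Theta$ and Hofer length $O(e^{-\tau})$. This proves (2). Setting $\Theta^\infty_t=\mathrm{id}$ gives a contraction, parametrized by $\tau\in[0,\infty]$, which is continuous for Hofer's metric. This proves (3). ∎

## References

[AL17] S. Anjos, R. Leclercq. Noncontractible Hamiltonian loops in the kernel of Seidel's representation. *Pacific J. Math.* 290 (2017).

[AM00] M. Abreu, D. McDuff. Topology of symplectomorphism groups of rational ruled surfaces. *J. Amer. Math. Soc.* 13 (2000).

[AMW25] M. Atallah, C. Y. Mak, W. Wu. $C^0$-rigidity of the Hamiltonian diffeomorphism group of symplectic rational surfaces. arXiv:2508.20285.

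[AS10] A. Abbondandolo, M. Schwarz. Floer homology of cotangent bundles and the loop product. *Geom. Topol.* 14 (2010).

[BHS21] L. Buhovsky, V. Humilière, S. Seyfaddini. The action spectrum and $C^0$ symplectic topology. *Math. Ann.* 380 (2021).

[FO99] K. Fukaya, K. Ono. Arnold conjecture and Gromov–Witten invariant. *Topology* 38 (1999).

[FOOO19] K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono. Spectral invariants with bulk, quasi-morphisms and Lagrangian Floer theory. *Mem. Amer. Math. Soc.* 260 (2019).

[Hir62] M. Hirsch. Smooth regular neighborhoods. *Ann. of Math.* 76 (1962).

[HJL] V. Humilière, A. Jannaud, R. Leclercq. Essential loops in completions of Hamiltonian groups. arXiv:2311.12164.

[HS24] A. Hirschi, M. Swaminathan. Global Kuranishi charts and a product formula in symplectic Gromov–Witten theory. *Selecta Math.* 30 (2024).

[Jan21] A. Jannaud. Dehn–Seidel twist, $C^0$ symplectic topology and barcodes. arXiv:2101.07878.

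[Kaw22] Y. Kawamoto. On $C^0$-continuity of the spectral norm for symplectically non-aspherical manifolds. *Int. Math. Res. Not.* (2022). arXiv:1905.07809.

[Kro97] P. Kronheimer. Some non-trivial families of symplectic structures. Preprint.

[KS21] A. Kislev, E. Shelukhin. Bounds on spectral norms and barcodes. *Geom. Topol.* 25 (2021).

[Lec09] R. Leclercq. The Seidel morphism of Cartesian products. *Algebr. Geom. Topol.* 9 (2009).

[McD02] D. McDuff. Geometric variants of the Hofer norm. *J. Symplectic Geom.* 1 (2002).

[McD10] D. McDuff. Monodromy in Hamiltonian Floer theory. *Comment. Math. Helv.* 85 (2010).

[Mil65] J. Milnor. *Lectures on the h-cobordism theorem.* Princeton University Press, 1965.

[MT06] D. McDuff, S. Tolman. Topological properties of Hamiltonian circle actions. *Int. Math. Res. Pap.* (2006).

[OP16] K. Ono, A. Pajitnov. On the fixed points of a Hamiltonian diffeomorphism in presence of fundamental group. In *Essays in mathematics and its applications*, Springer, 2016.

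[Par16] J. Pardon. An algebraic approach to virtual fundamental cycles on moduli spaces of pseudo-holomorphic curves. *Geom. Topol.* 20 (2016).

[Pol01] L. Polterovich. *The geometry of the group of symplectic diffeomorphisms.* Birkhäuser, 2001.

[RS72] C. Rourke, B. Sanderson. *Introduction to piecewise-linear topology.* Springer, 1972.

[Sei97] P. Seidel. $\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings. *Geom. Funct. Anal.* 7 (1997).

[Sey13] S. Seyfaddini. $C^0$-limits of Hamiltonian paths and the Oh–Schwarz spectral invariants. *Int. Math. Res. Not.* (2013).

[She22] E. Shelukhin. Viterbo conjecture for Zoll symmetric spaces. *Invent. Math.* 230 (2022).
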